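\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Rev}{\mathsf{REV}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\title{A Short Proof that Assortments are Optimal\\ under History-monotone Futures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller of fixed-price items can sometimes earn more from a lottery than from any assortment. \citet{ma} proved that this never happens when the distribution of the buyer's ranking has \emph{history-monotone futures}, a condition that covers the MNL and Markov Chain choice models. We give a short, self-contained proof of this theorem in full generality. A random threshold turns any mechanism into a stopping rule. We then find the place where the rule gains most by stopping, and make the item sold there always available. One line of inequalities shows that no revenue is lost, and repeating the step yields an assortment. As a by-product, we obtain a polynomial-time algorithm for assortment optimization under a Markov Chain mixed with singleton lists, a problem left open by Ma.
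\end{abstract}

\section{Introduction}

A retailer who cannot change prices can still decide how products are offered. The usual method is to display an \emph{assortment} and let the buyer take their favorite product from it, or leave. A more elaborate method is to ask for the buyer's ranking and assign a product at random, with probabilities chosen so that lying does not pay. \citet{ma} showed that such mechanisms can beat every assortment. His main theorem states that they cannot do so if the ranking distribution has \emph{history-monotone futures}. This paper gives a simpler proof of that theorem.

It helps to picture the buyer naming acceptable items one by one, from best to worst, until the seller stops and sells the item just named.

\begin{example}[Improving a Stopping Rule]\label{eg}
Consider the following distribution from \citet{ma}: the buyer's list of acceptable items is $(ABC)$ or $(B)$, each with probability $1/2$. Let the prices be $r_A=1$, $r_B=3$, $r_C=5$. The seller would like to sell $C$ to the first list and $B$ to the second, for revenue $4$. But the first buyer would then report $(B)$. Incentives lead to a \emph{monotonicity} constraint: a seller who stops after hearing $\{B\}$ must also have stopped after hearing $\{A,B\}$.

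The rule ``sell the second item named'' is monotone, is not an assortment, and earns $1.5$. It sells $B$ after $(AB)$, although waiting would have sold $C$. It declines to sell $B$ after $(B)$, where there is nothing to wait for. Amending the rule so that it always stops on $B$ gives the assortment $\{B\}$, with revenue $3$.
\end{example}

We show that under history-monotone futures, amendments of this kind always lead to an assortment without losing revenue, provided the items are chosen in the right order.

\subsection{Description of Results}

The proof has two steps. In \textbf{Section~\ref{sec:def}} we bound the revenue of any mechanism by that of a monotone stopping rule (Lemma~\ref{lem:threshold}). In \textbf{Section~\ref{sec:main}} we compare such a rule with the assortment $S$ of items on which it always stops. If the rule earns more than $S$, we take the stopping point where its advantage over $S$ is largest, and show that it might as well always stop on the item sold there (Lemma~\ref{lem:add}). The theorem follows by repetition. Both steps use only finite averaging, and neither relies on an outside result.

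\textbf{Appendix~\ref{sec:alg}} contains the algorithmic by-product, which is not needed for the main proof.

\subsection{Relation to Existing Literature}

\paragraph{The original proof.}
To our knowledge, the only earlier proof of the theorem is that of \citet[Theorem~2]{ma}. We take several ideas from it: the set function $f$ in Lemma~\ref{lem:threshold}, the relaxation to monotone stopping, the comparison with the assortment $S$, and the plan of enlarging the stopping region.

The difference lies in how the region is enlarged. Ma changes the decision for one item at one history, chosen by a maximin over maximal histories at which the policy does \emph{not} stop. To justify the change, he proves a revenue identity (his Lemma~1), sorts prefixes into tiers using the components of an incomparability graph (his Lemma~2 and Corollary~1), and analyzes cases according to these tiers. We take a plain maximum over the places where the rule \emph{does} stop, and change the decision for that item at all histories at once. Every affected prefix can then be compared with the maximizer directly from the hypothesis. This removes the tiers, the maximal histories, the maximin and the case analysis. The law of total expectation takes the place of the revenue identity, and the standard device of a uniform random threshold takes the place of total unimodularity.

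\paragraph{Adjusted prices and exchange arguments.}
Our ``gain'' at a stopping point is Ma's $S$-adjusted price, which extends the externality-adjusted prices of \citet{desir} for the Markov Chain model of \citet{blanchet}. Selecting items greedily by adjusted price goes back to \citet{desir} in that model. Starting an exchange argument at the most rewarding state is also the idea of the proof of the Gittins index theorem by \citet{tsitsiklis}.

\section{Problem Definition and Relaxation}\label{sec:def}

We use the model of \citet{ma}. The items $N=\{1,\ldots,n\}$ have fixed prices $r_1,\ldots,r_n\ge0$. A \emph{list} $\ell=(\ell_1,\ldots,\ell_{|\ell|})$ is a sequence of distinct items, namely those the buyer would accept, from best to worst. The buyer's list is drawn from a set $\cL$ according to known probabilities $p(\ell)$. We write $\ell_{1:k}=(\ell_1,\ldots,\ell_k)$, which is empty for $k=0$. Wherever a set is expected, a sequence stands for its set of items.

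A \emph{prefix} $\rho$ is a possibly empty sequence of distinct items, and $\Pr[\rho]$ is the probability that the list begins with $\rho$. We call $\rho$ \emph{realizable} if $\Pr[\rho]>0$. Conditioning on $\rho$ means conditioning on the list beginning with $\rho$.

\begin{definition}[Assortment]
An \emph{assortment} $S\subseteq N$ sells the first item of the list that lies in $S$, if there is one. We write $\Pr[i\succeq S_0]$ for the probability that it sells $i$, and $\Rev[S]=\sum_{i\in S}r_i\Pr[i\succeq S_0]$ for its expected revenue. Their conditional versions are $\Pr[i\succeq S_0\mid\rho]$ and $\Rev[S\mid\rho]$.
\end{definition}

\subsection{Mechanism Design Problem}

\begin{definition}[IC Mechanism]
A \emph{mechanism} $x$ sells item $j\in\ell$ with probability $x_j(\ell)\ge0$ to a buyer who reports $\ell\in\cL$, where $\sum_{j\in\ell}x_j(\ell)\le1$. It is \emph{incentive-compatible} (IC) if
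\begin{equation}\label{eq:IC}
\sum_{j\in\ell_{1:k}}x_j(\ell)\ \ge\sum_{j\in\ell_{1:k}\cap\ell'}x_j(\ell')
\qquad\text{for all }\ell,\ell'\in\cL\text{ and }k\le|\ell|.
\end{equation}
Its revenue is $\Rev[x]=\sum_{\ell\in\cL}p(\ell)\sum_{j\in\ell}r_jx_j(\ell)$.
\end{definition}

Every assortment $S$ is an IC mechanism: the left side of~\eqref{eq:IC} is $1$ if $\ell_{1:k}$ meets $S$, and otherwise the right side is $0$.

\subsection{Relaxing to Monotone Stopping Rules}

\begin{definition}[Monotone Stopping Rule]
A \emph{monotone stopping rule}, or simply a \emph{rule}, is a family $\cU$ of non-empty subsets of $N$ that is closed under taking supersets. On list $\ell$ it sells $\ell_k$ for the least $k$ with $\ell_{1:k}\in\cU$, and it sells nothing if there is no such $k$. We write $\Rev[\cU]$ for its expected revenue and $\Rev[\cU\mid\rho]$ for the conditional version.
\end{definition}

A rule need not be IC. We use rules only to bound revenue from above.

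\begin{lemma}[Relating Mechanisms to Rules]\label{lem:threshold}
For every IC mechanism $x$ there is a rule $\cU$ with $\Rev[\cU]\ge\Rev[x]$.
\end{lemma}

\begin{proof}
For $H\subseteq N$, let $f(H)=\max_{\ell'\in\cL}\sum_{j\in H\cap\ell'}x_j(\ell')$. This function is increasing, takes values in $[0,1]$, and has $f(\emptyset)=0$. By~\eqref{eq:IC}, $f(\ell_{1:k})=\sum_{j\in\ell_{1:k}}x_j(\ell)$ for all $\ell\in\cL$ and $k\le|\ell|$.

Draw $\theta$ uniformly from $[0,1)$. The rule $\cU_\theta=\{H:f(H)>\theta\}$ sells $\ell_k$ to list $\ell$ exactly when $f(\ell_{1:k-1})\le\theta<f(\ell_{1:k})$, which has probability $x_{\ell_k}(\ell)$. Hence $\Rev[x]$ is the average of $\Rev[\cU_\theta]$, and some $\theta$ does at least as well as the average.
\end{proof}

\section{Assortments are Optimal under History-monotone Futures}\label{sec:main}

\subsection{Sufficient Condition}

\begin{definition}[History-monotone Futures; \citealp{ma}]\label{def:hmf}
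A list distribution has \emph{history-monotone futures} if the following holds for any non-empty realizable prefixes $\rho,\sigma$ that end in the same item and satisfy $\rho\nsubseteq\sigma$ as sets:
\[
\Pr[i\succeq S_0\mid\sigma]\ \le\ \Pr[i\succeq S_0\mid\rho]
\qquad\text{for all }S\subseteq N\setminus(\rho\cup\sigma)\text{ and }i\in S.
\]
\end{definition}

Multiplying by $r_i\ge0$ and summing over $i\in S$ gives, for all such $\rho$, $\sigma$ and $S$,
\begin{equation}\label{eq:hmf}
\Rev[S\mid\sigma]\ \le\ \Rev[S\mid\rho].
\end{equation}
This is the only consequence of the condition that we use.

\subsection{Statement and Proof of Main Result}

\begin{theorem}[\citealp{ma}]\label{thm:main}
If the list distribution has history-monotone futures, then for all prices $r_1,\ldots,r_n\ge0$, some assortment maximizes revenue over all IC mechanisms.
\end{theorem}

For a rule $\cU$, let $S(\cU)=\{i\in N:\{i\}\in\cU\}$ be the set of items on which it always stops. Let $\cU+j=\cU\cup\{H\subseteq N:j\in H\}$ be the rule amended to always stop on $j$, so that $S(\cU+j)=S(\cU)\cup\{j\}$.

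\begin{lemma}[Adding an Item]\label{lem:add}
Assume history-monotone futures. If a rule $\cU$ has $\Rev[\cU]>\Rev[S(\cU)]$, then $\Rev[\cU+j]\ge\Rev[\cU]$ for some item $j\notin S(\cU)$.
\end{lemma}

\begin{proof}
Write $S=S(\cU)$. Since $\cU$ is closed under supersets, \emph{every set not in $\cU$ is disjoint from $S$}. Define the \emph{gain} of a realizable prefix $\sigma$ by
\[
g(\sigma)=\Rev[\cU\mid\sigma]-\Rev[S\mid\sigma].
\]
Call a realizable prefix a \emph{stop} if it is in $\cU$ but none of its proper initial segments is.

\smallskip\noindent\textbf{Choosing the item.}
Let $\sigma\notin\cU$ be realizable. Given $\sigma$, the list either begins with exactly one stop, which extends $\sigma$, or it is not in $\cU$. In the second case neither $\cU$ nor $S$ sells anything. Therefore
\[
g(\sigma)=\sum_{\text{stops }\pi\text{ extending }\sigma}\frac{\Pr[\pi]}{\Pr[\sigma]}\,g(\pi),
\]
where the weights sum to at most $1$. The empty prefix has positive gain by assumption, so some stop has positive gain. Let $\rho$ be a stop of maximum gain. Then $g(\rho)>0$, and the same identity gives
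\begin{equation}\label{eq:max}
g(\sigma)\le g(\rho)\qquad\text{for every realizable }\sigma\notin\cU.
\end{equation}
Let $j$ be the last item of $\rho$, so that $\Rev[\cU\mid\rho]=r_j$. The part of $\rho$ before $j$ is not in $\cU$, so it avoids $S$. Also $j\notin S$, since otherwise $S$ too would sell $j$ given $\rho$, making $g(\rho)=0$. Thus $\rho$ is disjoint from $S$.

\smallskip\noindent\textbf{Always stopping on it.}
The rules $\cU+j$ and $\cU$ act differently only on lists that begin with a prefix $\sigma\notin\cU$ ending in $j$. A list has at most one such prefix, and $\cU+j$ earns $r_j$ on it. Fix such a realizable $\sigma$. It is disjoint from $S$, and $\rho\nsubseteq\sigma$ because $\rho\in\cU$ and $\sigma\notin\cU$. So both~\eqref{eq:hmf} and~\eqref{eq:max} apply, giving
\[
\Rev[\cU\mid\sigma]\ =\ \Rev[S\mid\sigma]+g(\sigma)\ \le\ \Rev[S\mid\rho]+g(\rho)\ =\ r_j\ =\ \Rev[\cU+j\mid\sigma].
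\]
Multiplying by $\Pr[\sigma]$ and summing over these $\sigma$ shows that $\Rev[\cU]\le\Rev[\cU+j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an IC mechanism $x$, take a rule $\cU$ from Lemma~\ref{lem:threshold}. As long as $\Rev[\cU]>\Rev[S(\cU)]$, replace $\cU$ by the rule $\cU+j$ from Lemma~\ref{lem:add}. Each step enlarges $S(\cU)$ and does not decrease $\Rev[\cU]$. After at most $n$ steps we therefore have
\[
\Rev[x]\le\Rev[\cU]\le\Rev[S(\cU)].
\]
So the best assortment, which is itself IC, earns at least as much as every IC mechanism.
\end{proof}

\subsection{Choice Models Satisfying the Condition}\label{sec:models}

In a \emph{Markov Chain choice model}, of which MNL is a special case, a chain on $N\cup\{0\}$ with initial distribution $\lambda$ and transition matrix $P$ is absorbed at $0$ with probability $1$. The list records the items in the order of their first visits. As \citet{ma} observed, Definition~\ref{def:hmf} then holds with equality. Indeed, let $\rho$ end in $j$ and avoid $S$. Whether the list begins with $\rho$ is determined by the path up to the first visit to $j$. By the strong Markov property, $\Pr[i\succeq S_0\mid\rho]$ is the probability that the chain started at $j$ first enters $S\cup\{0\}$ at $i$, and this depends on $\rho$ only through $j$.

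Theorem~\ref{thm:main} therefore also gives the optimality of assortments for Markov Chain choice models \citep[Theorem~1]{ma}. Ma further verifies the condition for Elimination by Aspects and for some small Nested Logit models, and shows that it is preserved by mixing with singleton lists.

\section{Summary and Future Questions}

The proof splits the value of passing over an item into two parts: what the assortment $S$ would earn afterward, and what the rule gains beyond that. History-monotone futures bound the first part, and the choice of a maximum-gain stop bounds the second. The two bounds add up to the price of the item.

Since only~\eqref{eq:hmf} was used, assortments are optimal at any particular prices for which~\eqref{eq:hmf} holds, even if Definition~\ref{def:hmf} fails. It would be interesting to find natural models where this weaker requirement helps. Another question is whether the problem solved in Appendix~\ref{sec:alg} has a compact LP formulation.

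\appendix

\section{Optimizing under a Markov Chain Mixed with Singletons}\label{sec:alg}

In this model the list is the singleton $(j)$ with probability $\alpha_j\ge0$ for each $j\in N$. With the remaining probability $\beta=1-\sum_j\alpha_j\ge0$, it is drawn from a Markov Chain choice model. \citet{cao} solve the assortment problem when the chain is an MNL model, and \citet{ma} mentions the general case as open. Our solution uses the ``expanded revenue'' function of \citet{barre}, who proved it supermodular under MNL. Lemma~\ref{lem:add} extends that property to every distribution with history-monotone futures.

\begin{corollary}
For a Markov Chain choice model mixed with singletons, with rational parameters and prices, an optimal assortment can be computed in polynomial time.
\end{corollary}

\begin{proof}
Let $\Rev$ denote revenue under the Markov Chain alone, and define the expanded revenue
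\[
F(T)=\max_{S\supseteq T}\Rev[S]\qquad\text{for }T\subseteq N.
\]

\noindent\textbf{$F$ is supermodular.}
Let $S$ and $S'$ attain $F(T)$ and $F(T')$, and let $\cU$ be the rule consisting of the sets that meet both $S$ and $S'$. On any list, consider the two positions at which $S$ and $S'$ sell, counting no sale as position $\infty$. The assortment $S\cup S'$ sells at the earlier position and $\cU$ sells at the later one. Hence
\[
F(T)+F(T')=\Rev[S\cup S']+\Rev[\cU].
\]
The first term on the right is at most $F(T\cup T')$. For the second, note that $S(\cU)=S\cap S'\supseteq T\cap T'$. By Section~\ref{sec:models} we may iterate Lemma~\ref{lem:add} as in the proof of Theorem~\ref{thm:main}, which gives an assortment containing $S(\cU)$ with revenue at least $\Rev[\cU]$. So the second term is at most $F(T\cap T')$.

\smallskip\noindent\textbf{$F$ can be evaluated efficiently.}
Let $v$ solve the usual optimal stopping LP \citep[cf.][]{feldman}, with stopping forced on $T$:
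\[
\min\sum_{j\in N}v_j\quad\text{subject to}\quad v_j\ge r_j\ \ (j\in N),\qquad v_j\ge\sum_{i\in N}P_{ji}v_i\ \ (j\in N\setminus T).
\]
This LP is bounded below, and the constant vector $\max_ir_i$ is feasible. Put $v_0=0$. For any $S\supseteq T$, the value of $v$ along the chain is a bounded supermartingale until the chain enters $S\cup\{0\}$, so $\Rev[S]\le\sum_{j\in N}\lambda_jv_j$. Each $j\in N$ has a tight constraint, since otherwise $v_j$ could be lowered. Thus $S_T=\{j\in N:v_j=r_j\}$ contains $T$, and $v_j=\sum_{i\in N}P_{ji}v_i$ for $j\in N\setminus S_T$. For $S=S_T$ the supermartingale is therefore a martingale and the bound is an equality. Hence $F(T)=\Rev[S_T]=\sum_{j\in N}\lambda_jv_j$.

\smallskip\noindent\textbf{The algorithm.}
Under the mixture, assortment $S$ earns $M(S)=\beta\,\Rev[S]+\sum_{j\in S}\alpha_jr_j$. The function $G(T)=\beta F(T)+\sum_{j\in T}\alpha_jr_j$ is supermodular, and $M(T)\le G(T)\le M(S_T)$ for every $T$. A rational-valued submodular function on $2^N$ given by an evaluation oracle can be minimized in polynomial time \citep{schrijver}. Applying this to $-G$ yields a maximizer $T^*$ of $G$. Then $M(S)\le G(S)\le G(T^*)\le M(S_{T^*})$ for every $S$, so $S_{T^*}$ is optimal.
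\end{proof}

\end{document}
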